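\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathrm I}
\newcommand{\Oo}{\mathrm O}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\prop}[2]{\par\medskip\noindent{\sc #1.}\quad{\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof.}\quad}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Optimal Bicartesian Coherence\\ with the Terminal and the Initial Object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Coherence is proved for bicartesian categories, with both the terminal and the initial object, and with no additional equation. The free bicartesian category is mapped faithfully, with its structure preserved, into the product of a category of finite-dimensional algebras with its opposite. This gives a faithful functor to matrices over any field, with dimensions cubic in the length of formulae. The cubic order is optimal. For faithful functors to relations, exponential size is necessary and sufficient. The proof rests on a finite list of tests that decides whether a functor is faithful. This list also provides a substitute for maximality: every new equation implies one of finitely many fixed ones. Three equations are shown to axiomatize equality of the usual graphs, which answers a question of Do\v sen and Petri\'c.
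\end{abstract}

\section{Introduction}

A proof in conjunctive-disjunctive logic has a graph, which relates occurrences of letters in the premise to occurrences of letters in the conclusion. Graphs give a functor $G$ to the category $\mathcal G$ of relations on finite ordinals. Do\v sen and Petri\'c proved in \cite{DP} that $G$ is faithful on the free category with binary products and sums. They observed that this fails in the free bicartesian category $\C$, which has in addition a terminal object $\I$ and an initial object $\Oo$. The two injections from $\I$ to $\I+\I$ differ, but there are no letters whose links could record the difference.

One may respond by refining the model, so that it fits $\C$, or by adding equations to $\C$, so that it fits $G$. We shall do both, and the first is our main concern.

A good deal is known about equality in $\C$. Cockett and Seely \cite{CSe} decided it by cut elimination, and Cockett and Santocanale \cite{CSa} did so in polynomial time. The latter authors pointed out that the representations then available, such as those of \cite{HJ} and \cite{HG}, either omit $\I$ and $\Oo$ or identify them. The closest earlier result is due to Heijltjes \cite{H}, whose saturated proof nets are canonical representatives for all the arrows of $\C$. These nets are relations between occurrences of subformulae, but their relational composite has to be saturated again. So they do not make a functor to $\mathcal G$.

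We shall see that some such correction is unavoidable. Every faithful functor from $\C$ to $\mathcal G$, whether or not it preserves products and sums, assigns exponentially large ordinals to some formulae. The matter changes if in composing relations we ask that the number of intermediate points be odd, instead of nonzero. With this composition, and more generally with multiplication of matrices over any field, there is a faithful functor that assigns at most $78n^3$ points to a formula of length $n$. It comes from a faithful bicartesian functor into a category of algebras defined without reference to proofs. We show that no faithful functor to matrices has dimensions $o(n^3)$. (The sizes of linear and relational representations of diagram categories are studied in \cite{EJK}.) Our results concern representation, and we make no claim to a faster decision procedure.

The main tool is a criterion saying that a functor is faithful as soon as it separates finitely many specified pairs of arrows. In form it resembles the completeness criteria of Statman \cite{St} and Simpson \cite{Si} for the typed lambda calculus. In proving it we borrow from \cite{CSa} the division of arrows into definite and indefinite ones, and the idea of an intermediate arrow, called there a bouncer. The only result we assume is the cut elimination of \cite{DP}.

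The second response was pursued by Do\v sen and Petri\'c in \cite{DP2} (see also \cite{DP3}). They identified the two injections from $\I$ to $\I+\I$ and the two projections from $\Oo\times\Oo$ to $\Oo$, and obtained a restricted coherence. At the end of the corrected version of \cite{DP2} they exhibit further equations $f^n=g^n$, for $n\geq0$, whose sides have equal graphs. They suppose these to be underivable, and ask whether adding all of them gives full coherence. We show that it is enough to add $f^0=g^0$, and that this equation is indeed underivable.

\section{Free Bicartesian Categories}

Formulae are built from a set of letters, which contains $p$, and from $\I$ and $\Oo$, with $\times$ and $+$. The {\em length} $\|A\|$ is the number of occurrences of letters, constants and connectives in $A$. Formulae are the objects of the free bicartesian category $\C$. Its arrows are generated from
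\[
\one_A:A\to A,\qquad k_A:A\to\I,\qquad l_A:\Oo\to A,
\]
\[
k^i:A_1\times A_2\to A_i,\qquad l^i:A_i\to A_1+A_2
\]
by composition, pairing $\langle f,g\rangle$ and copairing $[f,g]$, subject only to the equations of finite products and sums. We write $gf$ for $g\circ f$, and omit subscripts that can be recovered. We abbreviate
\[
\pi=k^1:A\times\Oo\to A,\qquad \eta=l^1:B\to B+\I,\qquad \two=\I+\I.
\]
Interchanging $\times$ with $+$ and $\I$ with $\Oo$, and reversing arrows, takes $f:A\to B$ to its {\em dual} $f^\circ:B^\circ\to A^\circ$.

Let $\C_p$ be the free bicartesian category on the single letter $p$. Replacing all letters by $p$ is a bicartesian functor from $\C$ to $\C_p$, written $A\mapsto\bar A$ and $f\mapsto\bar f$.

A {\em point} of $B$ is an arrow $\I\to B$, and a {\em copoint} of $A$ is an arrow $A\to\Oo$. A formula is {\em pointed} or {\em copointed} when it has a point or a copoint, respectively. An arrow is {\em constant} when it factors through $\I$, and {\em coconstant} when it factors through $\Oo$. In either case it is {\em indefinite}; otherwise it is {\em definite}.

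If $o$ is a copoint of $A$ and $b$ is a point of $B$, then $bk_A=bk_{\Oo}o=l_Bo$. So from a copointed to a pointed formula there is exactly one indefinite arrow, which we call $0$. In particular, a constant arrow with copointed source is coconstant, and a coconstant arrow with pointed target is constant. It follows that two indefinite arrows with the same target are both constant or both coconstant.

If $Z$ has a copoint $o$, then every $u:Z\to A_1$ {\em lifts} through $k^1:A_1\times A_2\to A_1$, since $u=k^1\langle u,l_{A_2}o\rangle$. The same holds for $k^2$. Dually, an arrow with pointed target {\em extends} along every injection.

\section{Cut Elimination and Critical Arrows}

A term is {\em cut-free} when it is built from $\one_q$, for letters $q$, and from $k_A$ and $l_A$, with the operations $fk^i$, $l^if$, $\langle f,g\rangle$ and $[f,g]$. The following is the theorem of \cite[Section 3]{DP}, after identities on formulae other than letters have been expanded.

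\prop{Cut Elimination}{Every arrow of $\C$ is denoted by a cut-free term.}

By induction, a cut-free term of type $A\to B$ has at most $\|A\|\,\|B\|$ occurrences of atomic terms and operations. These are of nine kinds, and their subscripts are determined by the type. Hence
\begin{equation}\label{count}
|\C(A,B)|\leq 10^{\|A\|\,\|B\|}.
\end{equation}
Cut Elimination also shows that an arrow from $\I$ or from a letter to a sum factors through an injection. Letters and $\Oo$ are not pointed, a product is pointed iff both factors are, and a sum is pointed iff some summand is. The dual statements describe copointed formulae.

\prop{Lemma 3.1}{If $C$ is $\I$ or a letter, and $x,y:C\to B$ are different, then for some $r:B\to\two$ we have $rx=l^1k_C$ and $ry=l^2k_C$.}

\pf We use induction on $B$, which by Cut Elimination is not atomic. If $B$ is a product, we compose with a projection that keeps $x$ and $y$ different. If $B$ is a sum, then $x=l^ix'$ and $y=l^jy'$. For $i\neq j$ we take $r$ to be suitably constant on each summand. For $i=j$ we extend along $l^i$ the arrow obtained for $x'$ and $y'$. \epf

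A {\em path} of $A$ is an arrow $p\to\bar A$ of $\C_p$, and a {\em copath} of $A$ is an arrow $\bar A\to p$. Letters and $\I$ have one path, and $\Oo$ has none. By induction, $A$ has a path iff it is not copointed. Dually, it has a copath iff it is not pointed.

The paths $l^1k_p$ and $l^2k_p$ of $\two$ differ, as the category of sets shows. By Lemma 3.1 and extension along injections, it follows that for paths $x$ and $y$ the equation $l^ix=l^jy$ implies $i=j$ and $x=y$. Dually, for copaths, $xk^i=yk^j$ implies $i=j$ and $x=y$.

The following three arrows of $\C_p$ will be called {\em basic}:
\[
\begin{array}{ll}
h_1=\eta\pi &: p\times\Oo\to p+\I,\\
h_2=(k_p+k_p)\pi &: (p+p)\times\Oo\to\two,\\
h_3=\eta(l_p\times l_p) &: \Oo\times\Oo\to(p\times p)+\I.
\end{array}
\]
Their sources are copointed and their targets pointed, and the list is closed under duality.

\prop{Lemma 3.2}{If $f:A\to B$ is definite, then $v\bar fu$ is basic for some arrows $u$ and $v$ of $\C_p$.}

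\pf We use induction on a cut-free term for $f$. It is not $k_A$ or $l_B$, and from $\one_q$ we obtain $h_1$. If it is $f'k^i$, then $f'$ is definite, and we lift the arrow $u$ obtained for $f'$.

Let it be $[f_1,f_2]:A_1+A_2\to B$. If some $f_i=fl^i$ is definite, the induction hypothesis applies. Otherwise, since $f$ is not coconstant, we have $f_i=b_ik$ for points $b_1$ and $b_2$. If $A_1$ were copointed, we would have $f_1=b_2k$, and $f$ would be constant; similarly for $A_2$. So each $A_i$ has a path $w_i$. Since $f$ is not constant, $b_1\neq b_2$, and Lemma 3.1 gives an $r$ such that $\bar r\bar f(w_1+w_2)\pi=h_2$.

The cases $l^if'$ and $\langle f_1,f_2\rangle$ are dual. \epf

An arrow $c:Z\to E_1+E_2$ of $\C_p$ is {\em critical} when it has one of the following forms, where $h:X\to Y$ is basic and $z$ is any arrow of the appropriate type with target $\two$:
\[
\begin{array}{lll}
(c1)& l^2h &: X\to\two+Y,\\
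(c2)& (z+k_p)\pi &: (p+p)\times\Oo\to\two+\I,\\
(c3)& (\langle z,h\rangle+k_p)\pi &: (X+p)\times\Oo\to(\two\times Y)+\I.
\end{array}
\]
In each case $Z$ is copointed, and $E_1$ and $E_2$ are pointed. Critical arrows are the obstructions to factoring through the first injection.

\prop{Lemma 3.3}{Suppose $f:A\to B_1+B_2$ is not constant and does not factor through $l^1$. Then for every $r:\bar B_1\to\two$ there are arrows $u$, $s_1$ and $s_2$ of $\C_p$ such that $(s_1+s_2)\bar fu$ is critical and $r$ factors through $s_1$.}

\pf Note that a coconstant arrow factors through both injections. So if $f=l^2f'$, then $f'$ is definite. We take $u$ and $v$ for $f'$ from Lemma 3.2, and with $s_1=r$ and $s_2=v$ we obtain $(c1)$.

For $f$ that factors through neither injection we use induction on a cut-free term. If it is $f'k^i$, then $f'$ satisfies the assumptions of the lemma, and we lift its $u$. It remains to consider $[f_1,f_2]$, with source $A_1+A_2$. If some $f_i$ satisfies the assumptions, the induction hypothesis applies. Otherwise each $f_i$ factors through $l^1$ or is of the form $l^2bk$ for a point $b$.

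One of the two, say $f_2$, does not factor through $l^1$. So $f_2=l^2bk$, and $A_2$ is not copointed; let $w_2$ be a path of it. Then $f_1$ does not factor through $l^2$, so that $f_1=l^1f'$ with $f'$ not coconstant. We put $s_2=k$.

If $A_1$ has a path $w_1$, then $u=(w_1+w_2)\pi$ and $s_1=r$ give $(c2)$. Otherwise $A_1$ is copointed, and so $f'$ is definite. By Lemma 3.2 some $v\bar f'u'$ is basic, and $u=(u'+w_2)\pi$ and $s_1=\langle r,v\rangle$ give $(c3)$. \epf

\section{Tests for Faithfulness}

A {\em test} is a pair of parallel arrows of $\C_p$ of one of the following forms, or the dual of such a pair:
\[
\begin{array}{llcl}
(t0)& l^1k_p &\text{and}& l^2k_p,\ \text{ with target }\two,\\
(t1)& c &\text{and}& l^1d,\\
(t2)& [c,l^1x]\pi &\text{and}& [c',y]\pi.
\end{array}
\]
Here $c:Z\to E_1+E_2$ is critical, while $d:Z\to E_1$ and $c':Z\to E_1+E_2$ are arbitrary. Further, $x$ is a path of $E_1$, and $y$ is a path of $E_1+E_2$ different from $l^1x$. By (\ref{count}) there are only finitely many tests. A functor {\em passes} a test when it takes different values on its two members.

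In this section $F$ is a functor from $\C_p$ to an arbitrary category, and $F$ passes all tests. It need not preserve products or sums. Since the set of tests is closed under duality, every argument about $F$ may be dualized.

For $f,g:A\to B$ in $\C$, we write $f\sim g$ when $F(v\bar fu)=F(v\bar gu)$ for every $u$ with copointed source and every $v$ with pointed target. This is an equivalence relation, preserved by composition on either side. By lifting and extension,
\begin{equation}\label{cancel}
\text{if }fk^i\sim gk^i\text{ or }l^if\sim l^ig,\text{ then }f\sim g.
\end{equation}
We say that $f$ and $g$ {\em agree on paths} when $\bar fw=\bar gw$ for every path $w$ of $A$. They {\em agree on copaths} when $x\bar f=x\bar g$ for every copath $x$ of $B$.

\prop{Lemma 4.1}{Suppose $f\sim g:A\to B$, and $f$ is definite.\\
{\rm(a)} The arrow $g$ is definite.\\
{\rm(b)} If $B$ is a sum and $g$ factors through $l^i$, then so does $f$.\\
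{\rm(c)} If $B$ is a sum and $f$ factors through neither injection, then $f$ and $g$ agree on paths.}

\pf (a) By Lemma 3.2, let $v\bar fu=h:X\to Y$ be basic. If $g$ is indefinite, then $v\bar gu=0$, and so $F(l^2h)=F(l^20)$, with target $\two+Y$. Since $l^20=0=l^10$, the functor $F$ fails a test $(t1)$.

(b) By the commutativity of $+$ we may assume $i=1$. Suppose $f$ does not factor through $l^1$. Lemma 3.3, with a constant $r$, gives a critical $(s_1+s_2)\bar fu$, while $(s_1+s_2)\bar gu$ factors through $l^1$. Again $F$ fails a test $(t1)$.

(c) Suppose $\bar fw\neq\bar gw$ for a path $w$. We may assume $\bar fw=l^1x_0$. If $\bar gw=l^1y_0$, let $r$ separate $x_0$ from $y_0$ as in Lemma 3.1; otherwise let $r$ be constant. Lemma 3.3 gives $u$ and $s=s_1+s_2$ such that $s\bar fu$ is critical. In both cases $s\bar gw$ differs from $s\bar fw=l^1s_1x_0$. So $s\bar f[u,w]\pi$ and $s\bar g[u,w]\pi$ make a test $(t2)$, which $F$ fails because $f\sim g$. \epf

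The arrow $j$ in the next lemma is a bouncer in the sense of \cite{CSa}.

\prop{Lemma 4.2}{Suppose $f\sim g:A\to B$.\\
{\rm(i)} For some $j:A\to B$ we have $f\pi=j\pi$ and $\eta j=\eta g$; hence $\eta f\pi=\eta g\pi$.\\
{\rm(ii)} If $f$ and $g$ agree on paths, then $\eta f=\eta g$.\\
{\rm(iii)} If they agree on copaths, then $f\pi=g\pi$.\\
{\rm(iv)} If they agree on paths and on copaths, then $f=g$.}

\pf We prove the four assertions together, by induction on $\|A\|+\|B\|$. Their conjunction is self-dual, up to interchanging $f$ and $g$. By Lemma 4.1(a), the two arrows are both definite or both indefinite.

{\em Suppose they are indefinite.} By duality we may assume $f=ak$ and $g=bk$ for points $a$ and $b$. Then $f\pi=0=g\pi$, which gives (iii), and (i) with $j=g$. Let $f$ and $g$ agree on paths. If $A$ is copointed, then $f=0=g$. Otherwise $A$ has a path $w$, and $a=b$, since the $r$ of Lemma 3.1 would otherwise give $l^1k_p=\bar r\bar fw=\bar r\bar gw=l^2k_p$. This gives (ii) and (iv).

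{\em Suppose they are definite, and one of them factors through an injection}, say $l^1:B_1\to B_1+B_2$. By Lemma 4.1(b) and (\ref{cancel}), we have $f=l^1f'$ and $g=l^1g'$ with $f'\sim g'$. We apply the induction hypothesis to $f'$ and $g'$. Since $\eta l^1=(l^1+\one_{\I})\eta$, we get (i) with $j=l^1j'$. Agreement on paths passes to $f'$ and $g'$, and so we get (ii).

If $B_2$ is not pointed, it has a copath. Then every copath of $B_1$ is of the form $xl^1$ for a copath $x$ of $B$. So agreement on copaths passes to $f'$ and $g'$ too, and we get (iii) and (iv). If $B_2$ has a point $b$, then $l^1=(\one+b)\eta$. Now (iii) follows from (i) for $f'$ and $g'$, and (iv) follows from (ii) for $f'$ and $g'$.

The case where one of the arrows factors through a projection is dual.

{\em Suppose they are definite, and neither factors through an injection or a projection.} By Cut Elimination, either $f=g=\one_q$, or $A$ is a sum, or $B$ is a product. By duality we may assume $A=A_1+A_2$. The arrows $f_i=fl^i$ and $g_i=gl^i$ inherit $\sim$, as well as each kind of agreement. So the induction hypothesis gives (ii) and (iv).

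If $B$ is not a product, then $f$ and $g$ do agree on paths. For a sum this is Lemma 4.1(c), and an atomic $B$ has at most one path. Hence (ii) gives (i) with $j=f$, and (iv) gives (iii).

If $B$ is a product, we compose with its projections and apply the induction hypothesis. This proves (iii) for {\em every} pair of arrows from $A$ to $B$ related by $\sim$. For (i), take $j_i$ for $f_i$ and $g_i$ from the induction hypothesis, and put $j=[j_1,j_2]$. Then $\eta j=\eta g$, so that $j\sim g\sim f$ by (\ref{cancel}). For a copath $x$ of $B$ we have $x\bar f_i\pi=x\bar j_i\pi$, and hence $x\bar f_i=x\bar j_i$, by the cancellation for copaths noted after Lemma 3.1. So $f$ and $j$ agree on copaths, and (iii) for this pair gives $f\pi=j\pi$. \epf

\prop{Faithfulness Criterion}{If a functor $F$ from $\C_p$ passes all tests, then the functor $f\mapsto F(\bar f)$ from $\C$ is faithful.}

\pf Let $F(\bar f)=F(\bar g)$ for $f,g:A\to B$. Then $f\sim g$. If $\bar fw\neq\bar gw$ for a path $w$, then by Lemma 3.1 the functor $F$ fails $(t0)$. So $f$ and $g$ agree on paths, and dually on copaths. Lemma 4.2(iv) gives $f=g$. \epf

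\section{Coherence}

We fix a field $K$ and define a category $\mathcal A$. An object is a finite-dimensional graded associative $K$-algebra $R=R_1\oplus R_2\oplus R_3$, without unit, in which products of degree greater than 3 vanish. It is equipped with an element $e\in R_1$ such that $eR=Re=0$, and with a linear form $\varepsilon$ that vanishes on $e$, $R_2$ and $R_3$. Arrows are graded homomorphisms that preserve $e$ and $\varepsilon$.

This category is bicartesian. The terminal object is $K$, placed in degree 1, with $e=0$ and $\varepsilon$ the identity. The initial object is the same space with $e=1$ and $\varepsilon=0$. The product of $R$ and $S$ is
\[
\{(r,s)\in R\oplus S:\varepsilon(r)=\varepsilon(s)\},
\]
with componentwise multiplication, the element $(e,e)$, and the common value of $\varepsilon$. For the sum we take the free product of algebras without unit,
\begin{equation}\label{free}
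R\oplus S\oplus(R\otimes S)\oplus(S\otimes R)\oplus(R\otimes S\otimes R)\oplus(S\otimes R\otimes S)\oplus\cdots,
\end{equation}
in which one multiplies by concatenating, and then multiplying adjacent factors from the same algebra. We divide it by the ideal generated by $e_R-e_S$ and by everything of degree greater than 3. The common image of $e_R$ and $e_S$ annihilates the quotient, and the two forms induce a form on it. The universal property is inherited from the free product. The part of degree 1 of the sum is $(R_1\oplus S_1)/K(e_R,-e_S)$. When $e_R$ and $e_S$ are both zero, the sum is just (\ref{free}) cut off above degree 3.

Let $P$ be the object with zero multiplication and basis $e,\mu,t$ in degree 1, where $\varepsilon(\mu)=0$ and $\varepsilon(t)=1$. Let $H:\C_p\to\mathcal A$ be the bicartesian functor with $H(p)=P$. We write $f(\xi)$ for $H(f)(\xi)$. Since arrows preserve $e$ and $\varepsilon$, we have $e=0$ in $H(A)$ when $A$ is pointed, and $\varepsilon=0$ when $A$ is copointed. Every $\xi\in H(A)$ with $\varepsilon(\xi)=0$ gives an element $(\xi,0)$ of $H(A\times\Oo)$, which $\pi$ maps to $\xi$.

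\prop{Lemma 5.1}{The functor $H$ passes the tests $(t0)$, $(t1)$ and $(t2)$.}

\pf The members of $(t0)$ send $t$ to the two basis vectors of $H(\two)_1=K\oplus K$. So $H$ passes $(t0)$. By Lemma 3.1, different paths of a formula take different values at $t$. These values are nonzero, because $\varepsilon(t)=1$.

For each basic $h:X\to Y$ there is a $\xi\in H(X)_1$ with $h(\xi)\neq0$. For $h_1$ we take $(\mu,0)$, and for $h_2$ we take $(l^1(t)-l^2(t),0)$. For $h_3$ we take $(1,0)$, whose image is $(e,0)$ modulo $K(e,e)$.

Let $c:Z\to E_1+E_2$ be critical, and put $R=H(E_1)$ and $S=H(E_2)$. Since $E_1$ and $E_2$ are pointed, $H(E_1+E_2)$ is (\ref{free}) cut off above degree 3. We choose a homogeneous $\zeta\in H(Z)$, and compute $\omega=c(\zeta)$:
\[
\begin{array}{lll}
(c1)& \zeta=\xi, & \omega=h(\xi)\in S,\\
(c2)& \zeta=(l^2(t)\cdot l^1(t),0), & \omega=k_p(t)\otimes z(t)\in S\otimes R,\\
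(c3)& \zeta=(l^2(t)\cdot l^1(\xi),0), & \omega=k_p(t)\otimes(z(\xi),h(\xi))\in S\otimes R.
\end{array}
\]
In each case $\omega$ is nonzero, of degree at most 2, and outside $R$. So $H$ passes $(t1)$.

Suppose $H$ identifies the members $[c,l^1x]\pi$ and $[c',y]\pi$ of a test $(t2)$. Evaluating at $(l^1(\zeta),0)$, we get $c'(\zeta)=\omega$. Evaluating at $(l^2(t)\cdot l^1(\zeta),0)$, we then get
\[
x(t)\otimes\omega=y(t)\cdot\omega.
\]
The left-hand side has degree at most 3, and is a nonzero element of $R\otimes S$ or of $R\otimes S\otimes R$. If $y=l^2y'$, the right-hand side lies in $S$ or in $S\otimes R$, which is impossible. If $y=l^1y'$, the right-hand side is $y'(t)\otimes\omega$. Then $x(t)=y'(t)$, so that $x=y'$, contrary to the definition of $(t2)$. \epf

It follows that $f\mapsto H(f^\circ)$, which is a bicartesian functor from $\C_p$ to $\mathcal A^{op}$, passes the dual tests. In particular, the two members of every test are different in $\C_p$. The Faithfulness Criterion now gives our main result.

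\prop{Bicartesian Coherence}{The bicartesian functor from $\C$ to $\mathcal A\times\mathcal A^{op}$ given by $f\mapsto(H(\bar f),H(\bar f^\circ))$ is faithful.}

To obtain matrices we forget everything except the vector spaces, and put
\[
M(A)=H(\bar A)\oplus H(\bar A^\circ)^*,\qquad M(f)=H(\bar f)\oplus H(\bar f^\circ)^*,
\]
where $*$ stands for the dual space and the transposed map.

\prop{Matrix Coherence}{For every field $K$, the functor $M$ from $\C$ to finite-dimensional vector spaces over $K$ is faithful, and $\dim M(A)\leq78\|A\|^3$.}

\pf Only the bound remains to be proved. We show by induction that $\dim H(A)_i\leq(3\|A\|)^i$. This is clear for atomic $A$. Suppose $\dim R_i\leq a^i$ and $\dim S_i\leq b^i$ for all $i$. The part of degree $i$ of the product has dimension at most $a^i+b^i$. That of (\ref{free}) has dimension at most $(a+b)^i$, as we see by cutting each word of length $i$ in $a$ and $b$ into maximal blocks of equal letters. This completes the induction. For $n=\|A\|$ we obtain $\dim M(A)\leq2(3n+9n^2+27n^3)\leq78n^3$. \epf

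If we take the field with two elements and choose bases, then $M(f)$ is a relation between finite ordinals, and these relations compose by parity, as described in the Introduction.

The passage from $\mathcal A\times\mathcal A^{op}$ to matrices must give up the bicartesian structure. A bicartesian functor into a category with a zero object always identifies the two points of $\two$.

\section{Optimality}

The lower bounds of this section hold for arbitrary functors. We write $nA$ for the sum of $n$ copies of $A$, with some fixed bracketing.

\prop{Optimality for Matrices}{There are formulae $A_n$ of length $8n+3$ such that $\dim N(A_n)\geq n^3$ for every faithful functor $N$ from $\C$ to vector spaces over a field.}

\pf Let $X=p\times\Oo$ and $E=(\two\times(p+\I))+\I$, and put
\[
A_n=(((nX+np)\times\Oo)+np)\times\Oo,\qquad \Phi(a,b,d)=[[a,b]\pi,d]\pi.
\]
So $\Phi(a,b,d)$ has source $A_n$ when $a$, $b$ and $d$ have sources $nX$, $np$ and $np$. For $\alpha\in\{1,2\}$ consider
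\[
a_0=l^1\langle0,h_1\rangle:X\to E,\qquad b_0=l^2k_p:p\to E,\qquad x_\alpha=l^1\langle l^\alpha k_p,l^2k_p\rangle:p\to E.
\]
The arrows $\Phi(a_0,b_0,x_1)$ and $\Phi(a_0,b_0,x_2)$ make a test $(t2)$, and are therefore different. So the difference $\delta$ of their images under $N$ is nonzero.

If $b$ is constant, then so is $[0,b]$, and hence $[0,b]\pi=0$. It follows that $\Phi(0,b,d)=0$ for constant $b$ and $d$. It follows also that
\[
\Phi(a_0,x_1,x_\alpha)=l^1\langle\Phi(0,l^1k_p,l^\alpha k_p),\Phi(h_1,l^2k_p,l^2k_p)\rangle
\]
does not depend on $\alpha$.

For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\{1,\ldots,n\}^3$, let $u_\lambda:A_1\to A_n$ be induced by the injections with these numbers into the three $n$-fold sums. Let $v^\alpha_\lambda=\Phi(a,b,d):A_n\to E$, where
\begin{quote}
$a$ is $a_0$ on the summand $\lambda_1$, and $0$ on the others;\\
$b$ is $b_0$ on the summand $\lambda_2$, and $x_1$ on the others;\\
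$d$ is $x_\alpha$ on the summand $\lambda_3$, and $x_1$ on the others.
\end{quote}
Then $v^\alpha_\lambda u_\lambda=\Phi(a_0,b_0,x_\alpha)$. For $\nu\neq\lambda$, the arrow $v^\alpha_\lambda u_\nu$ does not depend on $\alpha$. This is immediate if $\nu_3\neq\lambda_3$, and otherwise follows from the preceding paragraph. Hence
\[
(N(v^1_\lambda)-N(v^2_\lambda))\,N(u_\nu)
\]
is $\delta$ for $\nu=\lambda$, and zero otherwise. If $\delta(\xi)\neq0$, the $n^3$ vectors $N(u_\nu)(\xi)$ are therefore linearly independent. \epf

\prop{Optimality for Relations}{There is a faithful functor from $\C$ to $\mathcal G$ whose value at $A$ is $2^{O(\|A\|)}$. Conversely, if a functor $J$ from $\C$ to $\mathcal G$ separates the two points of $\two$, then for some $\gamma>1$ we have $J(A)\geq\gamma^{\|A\|}$ for arbitrarily long letterless formulae $A$.}

\pf Take the disjoint union of the functors $\C_p(Z,-)$, where $Z$ ranges over the finitely many sources of tests. It passes every test, as we see by evaluating at $\one_Z$. We number the elements of its values and regard functions as relations. The Faithfulness Criterion and (\ref{count}) give the first assertion.

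For the second we may assume, by symmetry, that some pair $(\alpha,\beta)$ belongs to $J(l^1)$ and not to $J(l^2)$, where $l^1,l^2:\I\to\two$. For $w\in J(A)$ and $\varphi:A\to\two$, put
\[
U_w=\{x:\I\to A\mid(\alpha,w)\in J(x)\},\qquad W_\varphi=\{w\mid(w,\beta)\in J(\varphi)\}.
\]
Since $\two$ has only two points, the functoriality of $J$ gives
\begin{equation}\label{cover}
\{x:\I\to A\mid\varphi x=l^1\}=\bigcup_{w\in W_\varphi}U_w.
\end{equation}

The formula $n\I$ has exactly $n$ points. If for every $n$ each nonempty set of these points is some $U_w$, then $J(n\I)\geq2^n-1$, and we are done.

Otherwise, fix $n$ and a set $S$ of $m\geq1$ points of $n\I$ that is no $U_w$. Let $\iota:m\I\to n\I$ enumerate $S$. Let $\varphi:n\I\to\two$ send the points in $S$ to $l^1$, and the others to $l^2$. By (\ref{cover}), the sets $U_w$ for $w\in W_\varphi$ are proper subsets of $S$ that cover $S$. In particular, $m\geq2$.

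Let $A$ be the product of $r$ copies of $m\I$, with projections $\rho_1,\ldots,\rho_r$, and let $\psi=l^1k_A$. For every $i$ we have $\psi=\varphi\iota\rho_i$. So for every $z\in W_\psi$ and every $i$ there is a $w\in W_\varphi$ with $(z,w)\in J(\iota\rho_i)$. For this $w$ and all $x\in U_z$ we have $\iota\rho_ix\in U_w$. Thus each coordinate takes at most $m-1$ values on $U_z$, and $|U_z|\leq(m-1)^r$. By (\ref{cover}), these sets $U_z$ cover all the $m^r$ points of $A$. Hence $J(A)\geq(m/(m-1))^r$, while $\|A\|=2mr-1$, with $m$ fixed and $r$ arbitrary. \epf

\section{Coherence for Graphs}

We return to the functor $G$ of \cite{DP}. In $\mathcal G$ both product and sum are addition of ordinals, and both $\I$ and $\Oo$ are the ordinal zero. The functor $G$ is the bicartesian functor that sends every letter to 1. So $G(A)$ counts the occurrences of letters in $A$, we have $G(\bar f)=G(f)$, and $G(\pi)$ and $G(\eta)$ are identities.

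Let $D$ and $T$ be the functors $-\times\Oo$ and $-+\I$. Let $\mathcal E$ be the bicartesian category obtained from $\C$ by imposing
\[
\begin{array}{ll}
(k\Oo)& k^1=k^2:\Oo\times\Oo\to\Oo,\\
(l\I)& l^1=l^2:\I\to\I+\I,\\
(\Oo\I)& TD(\eta_A)\,\pi_{TDA}=\eta_{DTA}\,DT(\pi_A):DTDA\to TDTA,
\end{array}
\]
the last for every $A$. The first two equations define the {\em dicartesian} categories of \cite{DP2}, and the third is the equation $f^0=g^0$ of that paper. The two sides of each have the same graph, so $G$ is defined on $\mathcal E$.

Suppose $h:X\to Y$, where $X$ has a copoint $o$ and $Y$ has a point $y$. Take $(\Oo\I)$ with $A=X$, and compose it with $DT\langle\one,o\rangle$ on the right and with $TD[h,y]$ on the left. By the naturality of $\pi$ and $\eta$ we obtain in $\mathcal E$
\begin{equation}\label{slide}
T\langle h,o\rangle\circ\pi=\eta\circ D[h,y]:DTX\to TDY.
\end{equation}

\prop{Lemma 7.1}{Let $f:A\to TB$ and $g:DA\to B$ be arrows of $\C$ with the same graph $\rho$. Then either $\rho=G(j)$ for some $j:A\to B$, or $\rho=G(b)G(h)G(a)$ for some $a:A\to TX$, $h:X\to Y$ and $b:DY\to B$, with $X$ copointed and $Y$ pointed.}

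\pf Call a path $w$ of $A$ {\em live} when $\bar fw=\eta w'$ for a path $w'$ of $B$, and {\em dead} when $\bar fw=l^2k$. Dually, $g$ divides the copaths $x$ of $B$ into live and dead ones. If $w$ is live, then $G(x)\rho G(w)=G(xw')=G(\one_p)$ is nonempty. If $w$ is dead, this relation is empty. The dual holds for $x$, and so for all $w$ and $x$ we have that $w$ is live iff $x$ is. Hence all paths are live, or all copaths are live, or all paths and all copaths are dead.

Suppose all paths are live. We construct $j$ by induction on a cut-free term for $f$. If $A$ has a copoint $o$, we take $j=g\langle\one,o\rangle$. Otherwise $A$ has a path, and there are three possibilities. For $f=l^1f'$ we take $j=f'$. For $f=[f_1,f_2]$ we apply the induction hypothesis to $f_i$ and $gD(l^i)$, and copair the results. For $f=f'k^i$, with $A=A_1\times A_2$, every path of $A_i$ is a component of a path of $A$, and so is live for $f'$. Lift $\pi:DA_i\to A_i$ twice to get $u:DA_i\to DA$. Then $G(gu)=G(f')$, the induction hypothesis gives $j'$, and we take $j=j'k^i$. The case where all copaths are live is dual.

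Suppose all paths and copaths are dead. By induction on a cut-free term for $f$, using only that all paths are dead, we find a copointed $X$ and arrows $u:X\to A$ and $a:A\to TX$ such that
\[
G(f)=G(f)G(u)G(a).
\]
If $A$ is copointed, we take $u=\one_A$ and $a=\eta$. Otherwise there are again three possibilities. For $f=l^2f'$ the graph is empty, and we take $X=\Oo$, $u=l_A$ and $a=l^2k$. For $f=[f_1,f_2]$ we take $u=u_1+u_2$ and $a=[T(l^1)a_1,T(l^2)a_2]$. For $f=f'k^i$ all paths of $A_i$ are dead for $f'$; we lift $u'$ to $u$ and take $a=a'k^i$.

Dually, there are a pointed $Y$ and arrows $v:B\to Y$ and $b:DY\to B$ such that $\rho=G(b)G(v)\rho$. We put $h=vg\langle u,o\rangle$, for a copoint $o$ of $X$. Then $G(b)G(h)G(a)=G(b)G(v)\rho G(u)G(a)=\rho$. \epf

\prop{Faithfulness of $G$ from $\mathcal E$}{Parallel arrows of $\mathcal E$ with the same graph are equal.}

\pf In this proof equations and factorizations are understood in $\mathcal E$. Two points $a$ and $b$ of a formula are equal, since $[a,b]l^1=[a,b]l^2$; dually for copoints. Hence parallel indefinite arrows are equal, and indefinite arrows are closed under copairing and pairing. By induction on cut-free terms, every arrow with empty graph is indefinite.

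Let $f,g:A\to B$ have the same graph $\rho$. We use induction on $\|A\|+\|B\|$. By the preceding paragraph we may assume that $\rho$ is nonempty. If $A$ is a sum or $B$ is a product, we apply the induction hypothesis to the components. If both are letters, then $f=g=\one$. Otherwise each of $f$ and $g$ factors through a projection or an injection. If both factor through projections, these projections coincide, since $\rho$ is nonempty, and the induction hypothesis applies. The same holds for injections.

Up to symmetry, there remains the case
\[
f=f'k^1,\qquad g=l^1g',\qquad f':A_1\to B_1+B_2,\qquad g':A_1\times A_2\to B_1.
\]
Here $\rho$ involves only letters of $A_1$ and $B_1$. If it is the graph of some $j:A_1\to B_1$, then the induction hypothesis gives $f'=l^1j$ and $g'=jk^1$, whence $f=g$. Suppose there is no such $j$.

A cut-free term for $f'$ is built by copairing and by composing with projections from terms $l_B$, $l^1d$ and $l^2d$ with target $B$. In the last of these $d$ has empty graph, and so is indefinite. If $B_2$ were not pointed, each such $d$ would be coconstant, and $f'$ would factor through $l^1$, giving a $j$. So $B_2$ has a point $y_2$, each such $d$ is $y_2k$, and $f'=(\one+y_2)f_0$ for some $f_0:A_1\to TB_1$. Dually, $g'=g_0(\one\times o_2)$ for a copoint $o_2$ of $A_2$ and some $g_0:DA_1\to B_1$. Thus
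\[
f=(\one+y_2)f_0\pi(\one\times o_2),\qquad g=(\one+y_2)\eta g_0(\one\times o_2),
\]
and it is enough to prove $f_0\pi=\eta g_0$.

Lemma 7.1, applied to terms for $f_0$ and $g_0$, gives $a$, $h:X\to Y$ and $b$. Let $o$ be a copoint of $X$ and $y$ a point of $Y$. The types of $f_0$ and $g_0$ are shorter than that of $f$, and so the induction hypothesis gives
\[
f_0=T(b)\circ T\langle h,o\rangle\circ a,\qquad g_0=b\circ D[h,y]\circ D(a).
\]
By naturality and (\ref{slide}),
\[
f_0\pi=T(b)\circ T\langle h,o\rangle\circ\pi\circ D(a)=T(b)\circ\eta\circ D[h,y]\circ D(a)=\eta g_0.
\]
\epf

This answers the question of \cite{DP2}. It also shows that in dicartesian categories all the equations $f^n=g^n$ follow from the first.

The equation $(\Oo\I)$ cannot be omitted. Consider the category whose objects of level 0 are abelian groups, and whose objects of level 1 are abelian groups with an involution. Arrows from level 0 to either level are all homomorphisms, arrows within level 1 are the equivariant ones, and there are no arrows from level 1 to level 0. The zero groups of levels 0 and 1 are initial and terminal, respectively. A product is the direct sum, placed at the lower of the two levels. The sum of objects of equal level is the direct sum. The sum of $V$ of level 0 and $W$ of level 1 is $(V\oplus V)\oplus W$, where the involution exchanges the two copies of $V$, and $V$ is injected as the first copy.

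In this category $(k\Oo)$ and $(l\I)$ hold, since they involve only zero groups. Let $h$ be the identity map from $\mathbb Z$ of level 0 to $\mathbb Z$ with the trivial involution. The left-hand side of (\ref{slide}) is then the identity map of $\mathbb Z^2$, while the right-hand side has its image in the first copy of $\mathbb Z$. So $(\Oo\I)$ fails in a dicartesian category.

\section{Maximality}

It is shown in \cite{DP} that, in the absence of $\I$ and $\Oo$, any new equation makes all parallel arrows equal, and that this is no longer so in their presence. As in that paper, an equation is assumed together with all its substitution instances. What remains of maximality in bicartesian categories is the following.

\prop{Finite Maximality}{Let $f,g:A\to B$ be different arrows of $\C$. From $f=g$ and the bicartesian equations one can derive the equality of the two members of some test.}

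\pf Let $F$ be the functor from $\C_p$ onto its quotient by all the equations so derivable. Then $F(\bar f)=F(\bar g)$. By the Faithfulness Criterion, $F$ fails some test. \epf

By Section 5, no test equation holds in $\C$. So the test equations generate finitely many proper extensions of the equational theory of bicartesian categories, and every proper extension contains one of them. The minimal ones among them are therefore all the atoms of the lattice of extensions, and every proper extension lies above an atom. To show that a bicartesian category satisfies no equations except those of $\C$, it is thus necessary and sufficient to find in it a counterexample to each of the finitely many test equations.

\end{document}
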